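\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\def\calD{\mathcal{D}}
\def\calH{\mathcal{H}}

\title{Maximum Independent Sets and Dispersion in Convex Position\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ unit disks in convex position, we compute a largest subset of pairwise disjoint disks in $O(n\log^3 n)$ time. Given $n$ points in convex position and any integer $k$, we solve the \emph{dispersion problem}, which asks for $k$ points whose minimum pairwise distance is largest, in $O(n\log^4 n)$ time. The best published bounds were $O(n^3\log n)$ and $O(n^3\log^2 n)$, and near-linear time was known only for solutions of size at most three.

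The independent set algorithm also accepts disks of different radii, provided that either the disks or their centers are in convex position. It takes $O(\min\{\alpha,\Phi\}^2\,n\log^3 n)$ time, where $\alpha$ is the size of the answer and $\Phi$ is the ratio of the largest radius to the smallest. All our algorithms are deterministic. We also show that the same bound for weighted disks would give a near-linear algorithm for detecting triangles in sparse graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A set of vertices of a graph is \emph{independent} if no two of them are adjacent. In a \emph{disk graph}, the vertices are disks in the plane and the edges join intersecting disks, so an independent set is a family of pairwise disjoint disks. Finding a largest such family is NP-hard, even for disks of equal radius~\cite{CCJ}. The corresponding problem for points is \emph{dispersion}: choose $k$ of $n$ given points so as to maximize the smallest distance between two chosen points. It is NP-hard as well~\cite{WK}.

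Both problems can be solved in polynomial time when the input is in convex position, and a sequence of recent papers has lowered the exponent. Singireddy, Basappa, and Mitchell~\cite{SBM} solved dispersion in $O(n^4k^2)$ time. Tkachenko and Wang~\cite{TW25} computed a maximum independent set of unit disks in $O(n^{7/2})$ time, or in $O(n^{37/11})$ expected time, and solved dispersion with one more logarithmic factor. They later obtained $O(n^3\log n)$ and $O(n^3\log^2 n)$ time for the two problems, even for disks of arbitrary radii, and with weights in the first problem~\cite{TW26}.

These bounds are far from those known in one dimension. On a line or a circle, dispersion takes linear time after sorting~\cite{TsW}. A convex curve differs from a circle in that two distant parts of the curve may run close to each other, so a greedy choice can fail. It is natural to ask whether this difference really costs a polynomial factor.

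\subsection{Our result}

We show that it does not. A maximum independent set of $n$ unit disks in convex position can be found in $O(n\log^3 n)$ time (Theorem~\ref{thm:main}). The dispersion problem for $n$ points in convex position can be solved in $O(n\log^4 n)$ time for every $k$ (Theorem~\ref{thm:points}). Both bounds are optimal up to logarithmic factors.

For disks of different radii there are two notions of convex position. In the \emph{disk-convex} case, studied in~\cite{TW26}, every disk appears on the boundary of the convex hull of all disks. In the \emph{center-convex} case, the centers are the vertices of a convex polygon. We handle both. If $\alpha$ is the size of a maximum independent set and $\Phi$ is the ratio of the largest radius to the smallest, our running time is
\[
O\bigl(\min\{\alpha,\Phi\}^2\, n\log^3 n\bigr).
\]
This is near-linear whenever the radii are within a polylogarithmic factor of each other. With no restriction on the radii, we find $k$ pairwise disjoint disks, if they exist, in $O(k^2n\log^3 n)$ time.

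The earlier dynamic programs keep a state for every pair or triple of disks. We avoid this in three steps.

\begin{enumerate}
\item We eliminate the disks one by one, in an order that lets us compare each chosen disk only with its two neighbors in a partial solution. We then relax the dynamic program so that its value is monotone in the two disks that bound a subproblem. The relaxation admits solutions that are not independent, but an exchange argument repairs them without loss. Because of monotonicity, only the places where the value changes need to be stored. This gives the bound in terms of $\alpha$ (Section~\ref{sec:general}).

\item Our elimination order follows a sweep along a diameter of the input. We prove that each elimination then meets only $O(\Phi)$ distinct values, however large the solution is. For unit disks, the whole dynamic program therefore consists of $O(n)$ records (Section~\ref{sec:bounded}).

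\item For dispersion, we cover all distances among $n$ points in convex position by $O(n\log n)$ implicitly stored sorted lists. This allows a binary search for the optimal distance in near-linear time (Section~\ref{sec:dispersion}).
\end{enumerate}

Our results have three limitations. If $\alpha$ and $\Phi$ are both of order $n$ or more, we do not improve on~\cite{TW26}. For dispersion of disks rather than points, our bound contains an additive $O(n^2)$ term. Finally, we do not handle weights. Section~\ref{sec:weights} explains the last limitation: the weighted problem is at least as hard as triangle detection in sparse graphs, even when $\alpha\le 3$ and $\Phi<2$.

\subsection{Related work}

The closest earlier results with near-linear running time concern solutions of size three. For points in convex position, Kobayashi et al.~\cite{KNU} solved dispersion with $k=3$ in $O(n^2)$ time. Tkachenko and Wang improved this to $O(n\log^2 n)$ time and found three disjoint unit disks in $O(n\log n)$ time~\cite{TW25}. Recently they found three disjoint disks of arbitrary radii in $O(n\log^2 n)$ time, in both the disk-convex and the center-convex case~\cite{TW26c}. For size three these algorithms remain faster than ours by logarithmic factors. For points in arbitrary position, the known bounds are $O(n^{4/3}\log^3 n)$ for $k=3$ and $n^{O(\sqrt{k})}$ in general~\cite{AOS}.

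We use several ideas from this literature. Splitting a subproblem bounded by two disks at a third disk is the basis of~\cite{TW25,TW26}, and a similar recursion is used for outerstring graphs~\cite{KMPV}. The size-three algorithms replace a disk by the next disk along the hull that avoids a given one, and our exchange step extends this idea to solutions of any size. Ordering the disks by private points on the hull is from~\cite{TW26c}, and the search for a disjoint disk in a tree of farthest Voronoi diagrams is from~\cite{TW26b}. Our elimination order resembles lexicographic breadth-first search~\cite{RTL}. The construction of the sorted lists is inspired by the antipodal cuts that Brass and Pach used to count unit distances in a convex polygon~\cite{BP}.

\section{Preliminaries}
\label{sec:pre}

Let $\calD$ be a set of $n\ge 3$ closed disks. Disk $D_i$ has center $p_i$ and radius $r_i\ge 0$, and we often identify it with its index $i$. We write $a\sim b$ if $D_a$ and $D_b$ intersect. For a set $A$ of disks, $\alpha(A)$ is the size of a largest independent subset of $A$, and $\alpha=\alpha(\calD)$. Let $\Phi=\max_i r_i/\min_i r_i$, with $\Phi=\infty$ if some radius is zero. We work in the real RAM with square roots.

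\paragraph{Anchors.}
We call $\calD$ \emph{center-convex} if the centers are distinct and all of them are vertices of their convex hull. In this case the \emph{anchor} of $D_i$ is $q_i=p_i$.

We call $\calD$ \emph{disk-convex} if for every $i$ there is a unit vector $\nu_i$ such that $D_i$ extends strictly farther in direction $\nu_i$ than every other disk. This is the same as asking every disk to appear on the boundary of the convex hull $\calH$ of $\calD$, under the general position assumptions that no disk contains another and no line is tangent to three disks (cf.~\cite{TW26,TW26c}). In this case the anchor is $q_i=p_i+r_i\nu_i$. It lies on $\partial\calH$ and in no other disk. Suitable vectors $\nu_i$ can be read off $\calH$, which can be computed in $O(n\log n)$ time~\cite{Rap92}.

In both cases $q_i\in D_i$, and the anchors are the vertices of a convex polygon.

\paragraph{Indices and the sweep order.}
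We compute a farthest pair of anchors, and choose coordinates $(X,Y)$ that put one of them at the origin and the other on the positive $X$-axis. We number the disks so that the anchors $q_1,\dots,q_n$ appear clockwise, with $q_1$ at the origin. Let $q_h$ be the other end of the farthest pair. The indices $1,\dots,h$ form the \emph{upper chain}, on which $Y\ge0$. The indices $h+1,\dots,n$ form the \emph{lower chain}, on which $Y\le 0$. We use $[a,c]$ and $(a,c)$ for closed and open intervals of indices; these never wrap around.

The \emph{sweep order} lists the disks by increasing $X(q_i)$, with ties broken in a fixed way. Since $q_1$ and $q_h$ are the unique leftmost and rightmost anchors, $X(q_i)$ strictly increases for $1\le i\le h$ and strictly decreases for $h\le i\le n$. This gives the following.

\begin{observation}\label{obs:sweep}
The first disk of an interval $[a,c]$ in the sweep order is $a$ or $c$. Every suffix of the sweep order is an interval of indices.
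\end{observation}

\paragraph{Crossing edges.}
We say that four distinct indices are \emph{in cyclic order} if their anchors appear in that order around the polygon, in either direction. In the center-convex case we use the quadrilateral inequality: if $a,b,c,d$ are in cyclic order, then
\begin{equation}\label{eq:quad}
|p_ap_b|+|p_cp_d|\le |p_ap_c|+|p_bp_d|.
\end{equation}
In the disk-convex case we use two topological facts instead. First, the difference of two disks is path-connected. Second, two paths in $\calH$ must meet if their endpoints alternate along $\partial\calH$. If $b\sim d$, then $D_b\cup D_d$ contains a path from $q_b$ to $q_d$, so we have the following.

\begin{observation}\label{obs:path}
Suppose that $\calD$ is disk-convex, $a,b,c,d$ are in cyclic order, and $b\sim d$. Then every path in $\calH$ from $q_a$ to $q_c$ meets $D_b\cup D_d$.
\end{observation}

\begin{lemma}\label{lem:cross}
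If $a,b,c,d$ are in cyclic order, $a\sim c$, and $b\sim d$, then $a\sim b$ or $c\sim d$.
\end{lemma}

\begin{proof}
In the center-convex case, the right side of~\eqref{eq:quad} is at most $r_a+r_b+r_c+r_d$. Hence $|p_ap_b|\le r_a+r_b$ or $|p_cp_d|\le r_c+r_d$.

In the disk-convex case, suppose that $a\not\sim b$ and $c\not\sim d$. Take a point $z\in D_a\cap D_c$. It lies in neither $D_b$ nor $D_d$. Join $q_a$ to $z$ inside $D_a\setminus D_d$, and join $z$ to $q_c$ inside $D_c\setminus D_b$. The resulting path avoids $D_b\cup D_d$, contrary to Observation~\ref{obs:path}.
\end{proof}

Applying the lemma to $a,x,w,y$ gives the form in which we use it to exchange disks.

\begin{corollary}\label{cor:exchange}
Let $y,a,x,w$ be in cyclic order, with $y\sim x$ and $a\not\sim x$. If $y\not\sim w$, then $a\not\sim w$.
\end{corollary}

\section{The case of arbitrary radii}
\label{sec:general}

In this section we present the algorithm and bound its running time in terms of $\alpha$. Section~\ref{sec:order} defines the elimination order. We describe the algorithm in Section~\ref{sec:description}, prove it correct in Section~\ref{sec:correct}, and implement it in Section~\ref{sec:impl}.

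\subsection{The elimination order}
\label{sec:order}

For a disk $i$, let $\varphi(i)$ be the first disk in the sweep order that intersects $D_i$. It may be $i$ itself, so it never comes after $i$. With $j=\varphi(i)$, we define a number $\tau(i)$ as follows.
\begin{itemize}
\item In the center-convex case, $\tau(i)=|p_jp_i|-r_i$.
\item In the disk-convex case, let $D_j(\sigma)=q_j+\sigma(D_j-q_j)$ for $0\le\sigma\le1$. This is $D_j$ shrunk toward its anchor. We let $\tau(i)$ be the least $\sigma$ for which $D_j(\sigma)$ intersects $D_i$.
\end{itemize}
The \emph{key} of $i$ is the pair consisting of the position of $\varphi(i)$ in the sweep order and the number $\tau(i)$. We eliminate the disks in decreasing lexicographic order of their keys, breaking ties arbitrarily.

The next lemma says that a disk lying in the pocket behind two intersecting disks is eliminated before both.

\begin{lemma}\label{lem:order}
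Let $a<b<c$, with $a\sim c$, $b\not\sim a$, and $b\not\sim c$. Then $b$ is eliminated before $a$ and before $c$.
\end{lemma}

\begin{proof}
We show that $b$ has a larger key than $a$. The argument for $c$ is symmetric. Let $j=\varphi(b)$, and note that $j\notin\{a,c\}$.

If $a<j<c$, then $a$ or $c$ precedes $j$ in the sweep order by Observation~\ref{obs:sweep}. Both $D_a$ and $D_c$ intersect $D_a$, so $\varphi(a)$ precedes $j$ and we are done.

Otherwise, $j,a,b,c$ are in cyclic order. Since $j\sim b$, $a\sim c$, and $b\not\sim c$, Lemma~\ref{lem:cross} gives $j\sim a$. Thus $\varphi(a)$ precedes or equals $j$. It remains to prove that $\tau(a)<\tau(b)$ when $\varphi(a)=j$.

In the center-convex case, \eqref{eq:quad} gives
\[
|p_jp_b|\ \ge\ |p_jp_a|+|p_bp_c|-|p_ap_c|\ >\ |p_jp_a|+(r_b+r_c)-(r_a+r_c),
\]
which is the required inequality.

In the disk-convex case, $\tau(b)>0$ because $q_j\notin D_b$. Fix $\varepsilon>0$ smaller than the distance from $D_b$ to $D_a\cup D_c$. Choose $\sigma<\tau(b)$ such that $D_j(\sigma)$ contains a point $z$ within distance $\varepsilon$ of $D_b$. Suppose that $D_j(\sigma)$ misses $D_a$. Join $q_j$ to $z$ inside $D_j(\sigma)\setminus D_c$, and continue along the segment from $z$ to $q_b$. This segment lies in $\calH$ and stays within distance $\varepsilon$ of $D_b$. The whole path therefore avoids $D_a\cup D_c$, contrary to Observation~\ref{obs:path}. Hence $\tau(a)\le\sigma<\tau(b)$.
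\end{proof}

\subsection{Algorithm description}
\label{sec:description}

We add two sentinel indices, $0$ and $n+1$, which intersect nothing and are never eliminated. An index is \emph{live} as long as it has not been eliminated.

The algorithm maintains a growing set of \emph{records}, initially empty. A record is a triple $(a,c,w)$ with \emph{interval} $[a,c]$ and \emph{value} $w\ge1$. At any moment, we define
\[
g(a,c)=\max\{\,w : (a',c',w)\text{ is a record and }[a',c']\subseteq[a,c]\,\},
\]
with $g(a,c)=0$ if there is no such record. By definition, $g$ can only grow when the interval grows or when records are added.

\paragraph{Eliminating a disk.}
Let $x$ be the next disk in the elimination order, and define
\[
L_x=\{a<x : a\text{ is live and }a\not\sim x\},\qquad
R_x=\{c>x : c\text{ is live and }c\not\sim x\}.
\]
Each of these sets contains a sentinel. We perform the following steps.
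\begin{enumerate}
\item For every value $u$ taken by $g(\cdot,x)$ on $L_x$, find the largest $a_u\in L_x$ with $g(a_u,x)=u$.
\item For every value $v$ taken by $g(x,\cdot)$ on $R_x$, find the smallest $c_v\in R_x$ with $g(x,c_v)=v$.
\item For every such pair $u,v$, add the record $(a_u,\,c_v,\,u+v+1)$. Then mark $x$ as eliminated.
\end{enumerate}

We call $x$ the \emph{owner} of the new records. The owner of a record lies strictly inside its interval. Each new record also stores pointers to at most two earlier records, its \emph{children}. These are a record of value $u$ inside $[a_u,x]$ if $u>0$, and a record of value $v$ inside $[x,c_v]$ if $v>0$.

When all disks have been eliminated, the algorithm reports $g(0,n+1)$.

Note that $g(a,c)$ is a relaxation: a record inside $[a,c]$ counts toward it even if the owner of the record intersects $D_a$ or $D_c$. This is what makes $g$ monotone.

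\subsection{Algorithm correctness}
\label{sec:correct}

We prove that $g(0,n+1)=\alpha$ at the end, one inequality at a time. Both lemmas are stated in a form that we need again in Section~\ref{sec:bounded}.

\begin{lemma}\label{lem:complete}
At any moment between two eliminations, let $a<c$ be live. Let $S\subseteq(a,c)$ be an independent set of eliminated disks, none of which intersects $a$ or $c$. Then $g(a,c)\ge|S|$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $x$ be the disk of $S$ that was eliminated last, and consider the moment just before its elimination. Then $a\in L_x$ and $c\in R_x$. Let $u=g(a,x)$ and $v=g(x,c)$ at that moment. By induction, $u\ge|S\cap(a,x)|$ and $v\ge|S\cap(x,c)|$. Since $a_u\ge a$ and $c_v\le c$, the record $(a_u,c_v,u+v+1)$ lies inside $[a,c]$. Its value is at least $|S|$.
\end{proof}

The converse is the main point, because the owners of a record and its descendants need not be independent.

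\begin{lemma}\label{lem:sound}
From a record $\rho=(a_0,c_0,w_0)$, we can compute in $O(w_0\log n)$ time an independent set $S\subseteq(a_0,c_0)$ of size $w_0$. Moreover, every disk of $S$ is within distance two, in the disk graph, of the owner of $\rho$ or of one of its descendants.
\end{lemma}

\begin{proof}
We maintain a set $S$ of disks and a set of \emph{pending} records. Initially $S$ is empty and only $\rho$ is pending. A \emph{gap} is a closed interval between two consecutive elements of $S\cup\{0,n+1\}$. We keep the following invariants.
\begin{enumerate}
\item[(a)] $S$ is independent, and $|S|$ plus the sum of the pending values equals $w_0$.
\item[(b)] The interval of each pending record lies in a gap, and no gap contains two of these intervals.
\item[(c)] Every disk of $S$ is eliminated later than the owner of every pending record.
\end{enumerate}

By (b), the pending records have distinct owners. We take the one whose owner $x$ is eliminated latest. Let it be $(a,c,w)$, and let $[y,z]$ be its gap, so that
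\[
y\le a<x<c\le z .
\]
By construction, $a$ and $c$ do not intersect $x$, and both are live when $x$ is eliminated. We process the record in three steps.

\emph{Repairing the left end.} If $y\sim x$, then $y$ is not a sentinel and $y<a$. We replace $y$ by $a$ in $S$. Every other disk $y'$ of $S$ lies outside $[y,x]$, so $y,a,x,y'$ are in cyclic order. As $y\not\sim y'$, Corollary~\ref{cor:exchange} gives $a\not\sim y'$. Thus $S$ stays independent. The current gap still contains $[a,c]$, and the gap to its left grows.

\emph{Repairing the right end.} Next, if $z\sim x$, we replace $z$ by $c$. The symmetric argument, applied to the current set $S$, shows that $S$ stays independent.

\emph{Inserting $x$.} Now $x$ intersects neither end of its gap, and all disks of $S$ are eliminated later than $x$. Suppose that $x\sim y'$ for some $y'\in S$. Then one end $b$ of the gap lies strictly between $x$ and $y'$. We have $b\in S$, $b\not\sim x$, and $b\not\sim y'$. By Lemma~\ref{lem:order}, $b$ is eliminated before $x$, a contradiction. So we may add $x$ to $S$.

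Finally, we replace the pending record by its children. Their values sum to $w-1$, which restores (a). They lie inside $[a,x]$ and $[x,c]$, respectively, which gives (b). All pending owners are now eliminated before $x$, which gives (c).

Each round adds one disk to $S$. After $w_0$ rounds no record is pending and $|S|=w_0$. With a priority queue on the owners and a search tree on $S$, a round takes $O(\log n)$ time.

It remains to locate the disks of $S$. Each is an owner or a replacement. Owners lie in $(a_0,c_0)$, and a replacement lies between an owner and a previous disk of $S$. Hence $S\subseteq(a_0,c_0)$. Suppose that $a$ replaced $y$ in the round of $x$. Then $y<a<x$, $y\sim x$, $a\not\sim x$, and $a$ is eliminated after $x$. Lemma~\ref{lem:order} forces $a\sim y$, so $a$ is within distance two of $x$. The same holds for replacements on the right.
\end{proof}

Applying Lemma~\ref{lem:complete} to the two sentinels at the end gives $g(0,n+1)\ge\alpha$. By Lemma~\ref{lem:sound}, no record has value greater than $\alpha$, and a record of value $\alpha$ yields a maximum independent set.

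\subsection{Algorithm implementation}
\label{sec:impl}

We use the following known tool. For a set $A$ of $m$ disks, the nearest and the farthest additively weighted Voronoi diagrams can be built in $O(m\log m)$ time~\cite{For,Rap89}. With point location~\cite{EGS}, they report in $O(\log m)$ time the minimum and the maximum of $|p_xp_i|-r_i$ over $i\in A$. Comparing these numbers with $r_x$ tells us whether some disk of $A$ intersects $D_x$, and whether some disk of $A$ is disjoint from $D_x$.

\paragraph{Computing the order.}
We build a balanced binary tree on the sweep order and store a nearest diagram at every node. One descent from the root finds $\varphi(i)$ in $O(\log^2 n)$ time. Then $\tau(i)$ takes constant time, since it requires at most solving a quadratic equation. The elimination order is thus computed in $O(n\log^2 n)$ time.

\paragraph{Searching $L_x$ and $R_x$.}
We build a two-level range tree. The first level is on the indices and the second is on the elimination order. Every second-level node stores a farthest diagram of its disks. The construction takes $O(n\log^3 n)$ time.

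At a first-level node, the disks eliminated after $x$ are the union of $O(\log n)$ second-level sets. So we can decide in $O(\log^2 n)$ time whether one of them is disjoint from $D_x$. The predecessor or successor of a given index in $L_x$ or $R_x$ is found by testing $O(\log n)$ first-level nodes, in $O(\log^3 n)$ time.

\paragraph{Storing the records.}
We view a record $(a,c,w)$ as a grid point $(a,c)$ of weight $w$. Evaluating $g$ is then a maximum query over a quadrant. A two-level segment tree, with nodes created on demand, supports insertions and such queries in $O(\log^2 n)$ time. We keep two copies. Among the records of maximum value, the first returns one with the largest left endpoint, and the second returns one with the smallest right endpoint.

\paragraph{Enumerating the values.}
To perform Step~1, start with $a=0$. Compute $u=g(a,x)$, together with the largest left endpoint $\ell$ of a record of value $u$ inside $[a,x]$. If $u=0$, put $\ell=x-1$. The function $g(\cdot,x)$ equals $u$ on $[a,\ell]$ and is smaller on $(\ell,x)$. Hence $a_u$ is the last element of $L_x$ not exceeding $\ell$. We repeat with $a$ equal to the first element of $L_x$ beyond $\ell$, if there is one. Each value costs $O(\log^3 n)$ time. Step~2 is symmetric, and Step~3 costs $O(\log^2 n)$ time per record.

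The following lemma summarizes this section.

\begin{lemma}\label{lem:time}
Suppose that in every elimination, $g(\cdot,x)$ takes at most $\lambda$ distinct values on $L_x$, and $g(x,\cdot)$ takes at most $\lambda$ distinct values on $R_x$. Then the algorithm computes a maximum independent set in $O(\lambda^2n\log^3 n)$ time. The assumption always holds with $\lambda=\alpha+1$.
\end{lemma}

\section{The case of bounded radius ratio}
\label{sec:bounded}

We now prove that the assumption of Lemma~\ref{lem:time} also holds with $\lambda=O(\Phi)$. The algorithm is unchanged. We scale the input so that all radii lie in $[1,\Phi]$. The anchors of two intersecting disks are then at distance at most $4\Phi$.

The idea is that the eliminated disks form an interval of indices, except near three points of the plane. Hence $g(a,x)$ hardly depends on $a$, apart from $O(1)$ large jumps.

\subsection{Two geometric facts}

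\begin{lemma}\label{lem:pack}
For $R\ge1$, an independent set whose anchors lie in a disk of radius $R$ has size $O(R)$.
\end{lemma}

\begin{proof}
In the center-convex case, the centers of the set are in convex position and are more than $2$ apart. Their convex hull has perimeter at most $2\pi R$, so there are $O(R)$ of them.

In the disk-convex case, replace each $D_i$ by the unit disk centered at $q_i-\nu_i$, which is contained in $D_i$. These unit disks are pairwise disjoint, and each is the unique extreme one in its direction $\nu_i$. Their centers are therefore in convex position, and the previous argument applies with $R+1$ in place of $R$.
\end{proof}

The next lemma is the reason for sweeping along a farthest pair.

\begin{lemma}\label{lem:chain}
If $a\le b\le c$ lie on the same chain, then $|q_aq_b|$ and $|q_bq_c|$ are at most $2|q_aq_c|$.
\end{lemma}

\begin{proof}
We may assume $a<b<c$. Since $q_1q_h$ is a longest side of the triangle $q_1q_bq_h$, the angle of this triangle at $q_b$ is at least $\pi/3$. By convexity, the angle $\beta=\angle q_aq_bq_c$ is at least as large. If $\beta\ge\pi/2$, then $q_aq_c$ is the longest side of the triangle $q_aq_bq_c$. Otherwise, by the law of sines, the other two sides have length at most $|q_aq_c|/\sin\beta\le 2|q_aq_c|$.
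\end{proof}

\subsection{Bounding the number of values}

Fix the moment just before a disk $x$ is eliminated, and let $j=\varphi(x)$. Let $U$ be the suffix of the sweep order that starts with $j$. By Observation~\ref{obs:sweep}, $U$ is an interval $[s,t]$, and $j\in\{s,t\}$. We call the three points
\[
q_s,\qquad q_t,\qquad (X(q_j),0)
\]
the \emph{marks}. Let $W$ be the set of disks whose anchors are within distance $16\Phi$ of a mark. By Lemma~\ref{lem:pack}, $\alpha(W)=O(\Phi)$.

\begin{lemma}\label{lem:front}
The following hold.
\begin{enumerate}
\item[(i)] The disk $x$ and all eliminated disks belong to $U$.
\item[(ii)] Every live disk of $U$ belongs to $W$.
\item[(iii)] Every disk outside $U$ that is within distance two, in the disk graph, of a disk of $U$ belongs to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove a claim: if $y\in U$, $y'\notin U$, and $|q_yq_{y'}|\le\delta$, then both anchors are within distance $2\delta$ of a mark. If $y$ and $y'$ lie on the same chain, then $s$ or $t$ lies between them on that chain, possibly equal to $y$. The claim then follows from Lemma~\ref{lem:chain}. If they lie on different chains, their anchors are on opposite sides of the $X$-axis, so both have $|Y|\le\delta$. Also $X(q_{y'})\le X(q_j)\le X(q_y)$. Hence both anchors are within distance $\sqrt2\,\delta$ of the third mark.

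If $y$ is eliminated or $y=x$, then the key of $y$ is at least that of $x$. So $\varphi(y)$ does not precede $j$ in the sweep order, and neither does $y$. This proves (i).

If $y\in U$ is live, then its key is at most that of $x$, so either $\varphi(y)=j$ or $\varphi(y)\notin U$. In the first case, $q_y$ is within distance $4\Phi$ of the mark $q_j$. In the second case, we apply the claim to $y$ and $\varphi(y)$ with $\delta=4\Phi$. This proves (ii).

Statement (iii) is the claim with $\delta=8\Phi$.
\end{proof}

\begin{lemma}\label{lem:levels}
The function $g(\cdot,x)$ takes $O(\Phi)$ distinct values on $L_x$, and $g(x,\cdot)$ takes $O(\Phi)$ distinct values on $R_x$.
\end{lemma}

\begin{proof}
We treat $L_x$; the proof for $R_x$ is symmetric. For $a\in L_x$, let $f(a)=\alpha(U\cap(a,x))$. We first show that
\begin{equation}\label{eq:close}
|g(a,x)-f(a)|=O(\Phi).
\end{equation}

By Lemma~\ref{lem:sound}, there is an independent set of size $g(a,x)$ in $(a,x)$, each of whose disks is within distance two of an eliminated disk. By Lemma~\ref{lem:front}(i) and (iii), this set is contained in $U\cup W$. Hence $g(a,x)\le f(a)+\alpha(W)$.

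Conversely, take an independent set of size $f(a)$ in $U\cap(a,x)$. Delete its disks that belong to $W$ or intersect $a$ or $x$. By Lemma~\ref{lem:pack}, we delete $O(\Phi)$ disks. By Lemma~\ref{lem:front}(ii), all remaining disks are eliminated. Lemma~\ref{lem:complete} now gives $g(a,x)\ge f(a)-O(\Phi)$. This proves~\eqref{eq:close}.

Next we divide $L_x$ into at most seven groups. The first consists of the indices $a<s$. For these, $U\cap(a,x)$ does not depend on $a$, so $f$ is constant.

Every other $a\in L_x$ satisfies $s\le a<x\le t$. It is thus a live disk of $U$, and it belongs to $W$. We group these indices by their chain and by a mark within distance $16\Phi$ of their anchor. This gives at most six more groups. If $a<a'$ are in the same group, then $|q_aq_{a'}|\le32\Phi$. By Lemma~\ref{lem:chain}, all anchors with index in $[a,a']$ are within distance $64\Phi$ of $q_a$. Lemma~\ref{lem:pack} gives
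\[
0\le f(a)-f(a')\le\alpha([a,a'])=O(\Phi).
\]

Together with~\eqref{eq:close}, this shows that on each group the integers $g(a,x)$ lie in a range of length $O(\Phi)$. The lemma follows.
\end{proof}

We have obtained our main result.

\begin{theorem}\label{thm:main}
Let $\calD$ be a disk-convex or center-convex set of $n$ disks. A maximum independent set of $\calD$ can be computed in $O(\min\{\alpha,\Phi\}^2\,n\log^3 n)$ time. In particular, the time is $O(n\log^3 n)$ for unit disks.

Given an integer $k\ge1$, one can find $k$ pairwise disjoint disks of $\calD$, or report that there are none, in $O(\min\{k,\Phi\}^2\,n\log^3 n)$ time.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:time} and~\ref{lem:levels}. For the second, we stop as soon as a record of value at least $k$ is created, and apply Lemma~\ref{lem:sound} to it. Until then, $g$ takes at most $k$ distinct values. If no such record is ever created, then $\alpha<k$.
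\end{proof}

The next section uses the following consequence. The distance between two disks is the least distance between a point of one and a point of the other.

\begin{corollary}\label{cor:test}
Given $\calD$, $k$, and $\delta\ge0$, one can find $k$ disks with pairwise distances greater than $\delta$, or report that there are none, in $O(\min\{k,\Phi\}^2\,n\log^3 n)$ time. For $n$ points in convex position and $\delta>0$, the time is $O(n\log^3 n)$.
\end{corollary}

\begin{proof}
As in~\cite{TW26}, we increase every radius by $\delta/2$. Two disks are at distance greater than $\delta$ exactly when the enlarged disks are disjoint. The enlargement preserves both kinds of convex position and does not increase the radius ratio. For points, it produces congruent disks of positive radius. Theorem~\ref{thm:main} applies.
\end{proof}

\section{The dispersion problem}
\label{sec:dispersion}

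Let $P$ be the vertex set of a convex $n$-gon, let $2\le k\le n$, and let $\delta^*$ be the optimal value of the dispersion problem. The test of Corollary~\ref{cor:test} succeeds exactly when $\delta<\delta^*$.

It suffices to find the largest pairwise distance $\delta^-$ for which the test succeeds. Indeed, the $k$ points returned for $\delta^-$ have a minimum distance that is a pairwise distance greater than $\delta^-$. The test fails for that distance, so it is at least $\delta^*$ and the points are optimal. If the test fails for every pairwise distance, then $\delta^*$ is the smallest of them and any $k$ points are optimal.

We cannot afford to list all distances. Nor can we binary search along the polygon, since the distance from a vertex need not be unimodal~\cite{ATB}. We use the following representation.

\begin{lemma}\label{lem:lists}
In $O(n\log^2 n)$ time, one can construct an implicit representation of $O(n\log n)$ sorted lists whose entries are exactly the pairwise distances of $P$, possibly with repetitions. Each list has at most $n$ entries, and any entry can be accessed in constant time.
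\end{lemma}

\begin{proof}
For each $p\in P$, choose an angle $\theta_p\in[0,2\pi)$ such that $p$ is the unique extreme point of $P$ in direction $\theta_p$. Call a subset of $P$ a \emph{cap} if its angles lie in a closed half-circle.

We first cover the distances within a cap $C$ by at most $2|C|$ lists. Rotate the plane so that all directions of the half-circle point downward or horizontally. The points of $C$ are then vertices of the lower hull, so they lie on the graph of a convex function. Store them in an array from left to right.

Fix $p\in C$, and consider the points $q$ to the left of $p$ with $Y(q)\ge Y(p)$. If $q$ is such a point and $q'$ is to the left of $q$, then convexity gives $Y(q')\ge Y(q)$. So these points form a prefix of the array, which can be found by binary search. As we move left along the prefix, the horizontal distance to $p$ increases and the vertical distance does not decrease. Hence the distances to $p$ form a sorted list. We form a second list on the right of $p$ in the same way. Every pair of points of $C$ appears in a list of its lower point, or of both points if they have equal height.

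It remains to find caps of total size $O(n\log n)$ such that every pair of points lies in one of them. Let $\psi_p=\theta_p\bmod\pi$. The two caps given by $\theta_p\in[0,\pi)$ and $\theta_p\in[\pi,2\pi)$ cover all pairs except those with $\theta_p=\psi_p$ and $\theta_q=\psi_q+\pi$.

For the remaining pairs, build a balanced binary tree on the points sorted by $\psi$. At each internal node, choose a value $\gamma$ that weakly separates the $\psi$-values of its two children. From the points of the node, form two caps: those with angles in $[\gamma,\gamma+\pi]$, and those with angles in $[\gamma+\pi,\gamma+2\pi]$, modulo $2\pi$. Consider a remaining pair $p,q$ at its lowest common ancestor. If $\psi_q\le\gamma\le\psi_p$, both points lie in the first cap. If $\psi_p\le\gamma\le\psi_q$, both lie in the second.

Each point belongs to $O(\log n)$ caps. Sorting the caps and finding the prefixes takes $O(n\log^2 n)$ time.
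\end{proof}

\begin{theorem}\label{thm:points}
Given $n$ points in convex position and an integer $k$, one can find $k$ points that maximize the minimum pairwise distance in $O(n\log^4 n)$ time.
\end{theorem}

\begin{proof}
We search the lists of Lemma~\ref{lem:lists} by the standard weighted-median method (see, e.g.,~\cite{FJ}). Each list has a range of remaining entries. In one round, we take the middle entry of every nonempty range and weight it by the length of the range. We then run the test of Corollary~\ref{cor:test} on the weighted median $\delta$ of these entries.

If the test succeeds, then in every range whose middle entry is at most $\delta$, we discard the middle entry and all entries before it. If it fails, then in every range whose middle entry is at least $\delta$, we discard the middle entry and all entries after it.

Each round discards at least a quarter of the remaining entries, so there are $O(\log n)$ rounds. A round takes $O(n\log n)$ time plus one test. Every discarded entry either fails the test or is at most a value that was tested successfully. Hence $\delta^-$, if it exists, is the largest value tested successfully.
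\end{proof}

For disks, we compute all pairwise distances explicitly. We then search them by repeated median selection, which takes $O(n^2)$ time and $O(\log n)$ tests. This gives the following.

\begin{corollary}
For a disk-convex or center-convex set of $n$ disks, one can find $k$ disks that maximize the minimum pairwise distance in $O(n^2+\min\{k,\Phi\}^2\,n\log^4 n)$ time.
\end{corollary}

\section{The weighted case}
\label{sec:weights}

The exchange in Lemma~\ref{lem:sound} preserves the number of disks but not their weight. We finish with evidence that this obstacle is real. No near-linear algorithm is known for detecting a triangle in a graph with $m$ edges. The standard bound is $O(m^{2\omega/(\omega+1)})$~\cite{AYZ}, where $\omega$ is the exponent of matrix multiplication, and this is $O(m^{4/3})$ even if $\omega=2$. The reduction below uses the familiar device of weighting intervals by their lengths, so that an optimal solution must leave no gaps.

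\begin{proposition}
Triangle detection in a graph with $m$ edges reduces in near-linear time to the maximum-weight independent set problem on $6m$ disk-convex disks with $\alpha\le3$ and $\Phi<2$.
\end{proposition}

\begin{proof}
Consider a disk of radius $r<1$ centered at $(1-r)(\cos\theta,\sin\theta)$. It is internally tangent to the unit circle. We describe it by $\theta$ and $\zeta=\sqrt{r/(1-r)}$. The squared distance between the centers of two such disks is
\[
(r-r')^2+4(1-r)(1-r')\sin^2\tfrac{\theta'-\theta}{2}.
\]
So they are disjoint exactly when $|\sin\frac{\theta'-\theta}{2}|>\zeta\zeta'$.

Let the vertices of the graph be $1,\dots,N$, where we may assume $N\le2m$. Give the $2m$ ordered edges $e$ distinct, equally spaced numbers $\varepsilon_e\in[0,1/8]$. Let $\eta$ be a sufficiently small constant multiple of $1/N^2$. For each \emph{class} $\ell\in\{0,1,2\}$ and each ordered edge $e=(i,j)$, define $\mu$ and $\kappa$ by
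\[
\mu-\kappa=i+\tfrac12+\varepsilon_e,\qquad \mu+\kappa=j+\varepsilon_e ,
\]
and create a disk of weight $3N+j-i$ with
\[
\theta=\tfrac{2\pi\ell}{3}+2\eta\mu,\qquad
\zeta=\sqrt{\sin\tfrac{\pi}{3}}\;\exp\bigl(\eta\kappa/\sqrt3\bigr).
\]
The angles are distinct, so the disks are disk-convex. The radii are nearly equal, so $\Phi<2$. Disks of the same class intersect, so $\alpha\le3$.

Take the disk of $e=(i,j)$ in class $\ell$ and the disk of $e'=(i',j')$ in class $\ell+1$, modulo $3$. Expanding $\log\sin$ around $\pi/3$ gives
\[
\log\Bigl|\sin\tfrac{\theta'-\theta}{2}\Bigr|-\log(\zeta\zeta')
=\frac{\eta}{\sqrt3}\Bigl(i'-j+\tfrac12+\varepsilon_{e'}-\varepsilon_e\Bigr)+O(\eta^2N^2).
\]
The expression in parentheses has absolute value at least $3/8$. By the choice of $\eta$, the two disks are therefore disjoint exactly when $i'\ge j$.

Two disks weigh less than $9N$ in total. An independent set of three disks consists of one edge $(i_\ell,j_\ell)$ from each class, with $i_{\ell+1}\ge j_\ell$ for all $\ell$. Its weight is $9N-\sum_\ell(i_{\ell+1}-j_\ell)$. Hence the maximum weight equals $9N$ exactly when the graph has a triangle.

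All the geometric inequalities above hold with slack $1/m^{O(1)}$. The centers and radii can therefore be rounded to $O(\log m)$ bits, and the instance is built in near-linear time.
\end{proof}

\end{document}
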